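\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\title{\textbf{Algebraic Curvature Invariants Determine Static Wormholes and Their Traversability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract:} Mattingly et al.\ proposed that plots of algebraic curvature invariants reveal the spacetime of a wormhole and its traversability, and examined three examples. A general form of this proposal is proved here. Five Carminati--McLenaghan (CM) invariants, known only up to a change of radial coordinate, determine any analytic static spherical wormhole with a nondegenerate throat among all analytic spherically symmetric spacetimes, including time-dependent ones. If the wormhole is asymptotically flat with nonconstant redshift function, its algebraic invariants determine it among analytic spacetimes \emph{with no assumed symmetry}, once a necessary signature condition is imposed at one point. No derivative of the curvature is used. Explicit integrals of the invariants give the metric, the tidal forces and an exact test of causal completeness. Counterexamples mark the limits of the method.

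\section{Introduction}

A traversable wormhole joins two regions of spacetime through a throat, with no horizon, singularity or destructive tidal force along the way \cite{MT,Visser}. Following work on black holes \cite{Henry}, Mattingly et al.\ \cite{source} plotted four CM invariants \cite{CM,Sant} for the Morris--Thorne (MT) wormhole, the thin-shell Schwarzschild wormhole and the exponential metric. They inferred traversability from the finiteness of the plots. That inference is not valid in general. The exponential metric has bounded invariants but is singular \cite{MN}, and further examples appear in \cite{Mag}. This leaves open whether the plots contain enough information to decide the question at all.

The known positive results use derivatives of the curvature. Page and Shoom \cite{PS} locate stationary horizons with gradients of invariants. McNutt et al.\ \cite{McNutt} characterize the throat and the flare-out condition with differential invariants, within a spherically symmetric family. Coley, Hervik and Pelavas \cite{CHP} show that, outside the Kundt class, a four-dimensional metric has no nontrivial continuous deformation preserving its invariants of all derivative orders. The characterizations of spherical symmetry by Ferrando and S\'aez \cite{FS}, and of local rotational symmetry by MacCallum \cite{Mac}, also impose conditions on derivatives. Kulkarni's theorem \cite{Kul} uses only the curvature of a Riemannian metric, but it requires a map whose differential preserves the sectional curvature of every plane.

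A plot of algebraic invariants supplies much less. It gives the values of some scalars, but no frame and no measure of distance along its axis. This paper shows that, for a wormhole, these values nevertheless determine the whole metric, including its symmetries. The throat provides initial data for ordinary differential equations contained in the Bianchi and Ricci identities. The use of the Bianchi identity to obtain rigidity goes back at least to \cite{Kul}, and the projector method in Appendix A.1 is adapted from Hervik and Coley \cite{HC}.

The results are stated in Section 2 and applied to the three examples of \cite{source} in Sections 3--5. Appendix A proves the main theorem, and Appendix B gives the counterexamples.

\section{Method to Recover the Metric from the Invariants}

In this paper a \emph{wormhole} is the manifold $\mathcal M=\mathbb R\times I\times S^2$, with $I$ an open interval containing $0$, and the metric
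\begin{equation}\label{metric}
g=-N(l)^2dt^2+dl^2+r(l)^2d\Omega^2,\qquad r'(0)=0<r''(0).
\end{equation}
The functions $N=e^{\Phi}$ and $r$ are positive and real analytic. Other throats are allowed, and nothing is assumed at the ends of $I$.

Put $\rho=r'/r$, and let the indices $0,1,2,3$ refer to the orthonormal frame along $t,l,\theta,\varphi$. The curvature operator is diagonal. Its eigenvalues $K_{ij}=R^{ij}{}_{ij}$ (no sum) are, with $A\in\{2,3\}$,
\begin{equation}\label{K}
\begin{aligned}
K_{01}&=K_1=-N''/N, & K_{0A}&=K_2=-\rho\,\Phi',\\
K_{1A}&=K_3=-r''/r, & K_{23}&=K_4=r^{-2}-\rho^2.
\end{aligned}
\end{equation}
Differentiation gives
\begin{equation}\label{B}
K_4'=2(K_3-K_4)\rho,\qquad K_2'=(K_3-K_2)\Phi'+(K_1-K_2)\rho,\qquad \rho'=-K_3-\rho^2.
\end{equation}
At the throat,
\begin{equation}\label{throat}
K_3<K_2=0<K_4,\qquad \rho=0,\qquad \rho'=-K_3.
\end{equation}

An \emph{algebraic invariant} is a complete contraction of a product of undifferentiated Riemann tensors. Let $S$ be the trace-free Ricci tensor and $C$ the Weyl tensor. The five CM invariants used here are the Ricci scalar $R$ and
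\[
r_1=\tfrac14\operatorname{tr}S^2,\quad r_2=-\tfrac18\operatorname{tr}S^3,\quad r_3=\tfrac1{16}\operatorname{tr}S^4,\quad w_2=-\tfrac18C_{ab}{}^{cd}C_{cd}{}^{ef}C_{ef}{}^{ab}.
\]
Up to normalization, these are the four invariants of \cite{source} together with $r_3$. Define
\[
\sigma=\tfrac12(K_4-K_1),\qquad q=K_2-K_3,\qquad \Psi=K_1+K_4-K_2-K_3.
\]
The eigenvalues of $S$ are $\sigma,\sigma,-\sigma+q,-\sigma-q$. Direct substitution gives
\begin{equation}\label{CMeq}
R=2(K_1+K_4)+4(K_2+K_3),\qquad w_2=-\tfrac1{18}\Psi^3,\qquad r_1=\sigma^2+\tfrac12q^2,
\end{equation}
and
\begin{equation}\label{char}
\det(\lambda-S)=\lambda^4-2r_1\lambda^2+\tfrac83r_2\lambda+2r_1^2-4r_3.
\end{equation}
Where $q\ne0$, the only repeated root of \eqref{char} is $\sigma$. The role of $r_3$ is to select this root. The eigenvalues are then
\begin{equation}\label{inv}
K_{4},K_1=\frac R{12}+\frac\Psi3\pm\sigma,\qquad K_{2},K_3=\frac R{12}-\frac\Psi6\pm\frac q2.
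\end{equation}

To compare $g$ with a spacetime having no symmetry, introduce the operator
\[
T^a{}_b=R^a{}_b+\tfrac{\kappa}{2}R^{acde}R_{bcde},
\]
where $\kappa$ is a constant. With $f(K)=K+\kappa K^2$, its eigenvalues for $g$ are
\[
\lambda_0=f(K_1)+2f(K_2),\quad \lambda_1=f(K_1)+2f(K_3),\quad \lambda_2=\lambda_3=f(K_2)+f(K_3)+f(K_4).
\]
At the throat $K_2,K_3,K_4$ are distinct. Hence $\{K_1,K_2\}\ne\{K_3,K_4\}$ and $\{K_1,K_3\}\neq\{K_2,K_4\}$, and no difference of two of $\lambda_0,\lambda_1,\lambda_2$ vanishes for every $\kappa$. Fix $\kappa$ so that these three numbers are distinct at the throat.

Suppose another metric has, at a point $p$, the algebraic invariants that $g$ has at its throat. Its operator $T$ then has the same characteristic polynomial. The metric is called \emph{rotational at $p$} if the two-dimensional generalized eigenspace of $\lambda_2$ is spacelike. This condition separates a wormhole from its double Wick rotation, which has the same invariants (Appendix B.1).

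\begin{theorem}\label{main}
Let $g$ be a wormhole. Let $(\tilde{\mathcal M},\tilde g)$ be a connected analytic Lorentzian four-manifold, and let $s:\tilde{\mathcal M}\to I$ be an analytic function with nowhere vanishing differential and with $s(p)=0$ for some $p$. Say that an invariant $J$ agrees if $J[\tilde g]=J[g]\circ s$. Assume one of the following.
\begin{enumerate}
\item[(a)] The metric $\tilde g$ is spherically symmetric, possibly time dependent, and $R,r_1,r_2,r_3,w_2$ agree.
\item[(b)] The algebraic invariants agree, $\tilde g$ is rotational at $p$, and $g$ satisfies $K_1\not\equiv K_2$ and $K_1\not\equiv K_3$. No symmetry of $\tilde g$ is assumed.
\end{enumerate}
Then the universal cover of $\tilde{\mathcal M}$ admits a local isometry $F$ into $(\mathcal M,g)$ with $l\circ F=s$. If $\tilde{\mathcal M}$ is simply connected and geodesically complete, $F$ is an isometry onto $\mathcal M$.
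\end{theorem}

In (a), spherical symmetry means that $\tilde g$ is a warped product of a Lorentzian surface with round spheres. The function $s$ only records that the two sets of plots coincide after relabelling. It is not assumed to be a distance, and its level sets are not assumed to be timelike. No field equations are imposed. The proof, given in Appendix A, uses only finitely many invariants.

The next theorem shows how to read off the geometry.

\begin{theorem}\label{read}
Let the five CM invariants of a wormhole be given as functions of an arbitrary analytic radial coordinate $z$.
\begin{enumerate}
\item[(i)] The nondegenerate throats are exactly the points where
\[
dK_4/dz=0,\qquad K_2K_3=0,\qquad K_2+K_3<0<K_4 .
\]
These conditions do not depend on the sign of $q$. Requiring $q>0$ at one throat $z_0$ fixes that sign everywhere.
\item[(ii)] Put $r_0=K_4(z_0)^{-1/2}$ and $y=r^{-2}-K_4$, and normalize $N(z_0)=1$. Then
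\begin{equation}\label{rec}
\ln\frac r{r_0}=\int_{z_0}^z\frac{dK_4}{2(K_3-K_4)},\qquad
|dl|=\frac{|d\ln r|}{\sqrt y},\qquad
\Phi=-\int_{z_0}^z\frac{K_2}{y}\,d\ln r .
\end{equation}
All singularities of these expressions in the interior of the range of $z$ are removable.
\item[(iii)] The wormhole is causally geodesically complete if and only if
\begin{equation}\label{complete}
\int e^{\Phi}\,\frac{|d\ln r|}{\sqrt y}=\infty\quad\text{at both ends.}
\end{equation}
\item[(iv)] A radially falling traveller with specific energy $E$ feels tidal accelerations per unit length $K_1$ in the radial direction and $K_3+E^2qe^{-2\Phi}$ in the transverse directions. If $N$ is bounded above, these are bounded for every such traveller if and only if $K_1$, $K_3$ and $qe^{-2\Phi}$ are bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{throat} and analyticity, $q$, $K_3-K_4$ and $\rho$ have only isolated zeros. Equations \eqref{CMeq} and \eqref{char} therefore determine $\Psi$, $\sigma$ and $q^2$ everywhere by continuity. They determine the analytic function $q$ up to one overall sign.

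A throat satisfies the conditions in (i) by \eqref{B} and \eqref{throat}. Conversely, the conditions give $K_3\le0<K_4$, so $\rho=0$ by \eqref{B}. Then $K_2=0$ and $K_3<0$, which means $r''>0$.

For (ii), note that $y=\rho^2$ and $d\ln r=\rho\,dl$. The three formulas follow from the first equation of \eqref{B} and from $K_2=-\rho\Phi'$.

Along a causal geodesic with energy $E=N^2\dot t$, one has $N|\dot l|\le |E|$, with equality for radial null geodesics. Thus divergence of $\int N\,dl$ at both ends is necessary for completeness. If it holds, $l$ stays in a compact subinterval during any finite affine time. Conservation of energy and angular momentum then bounds all velocities, so the geodesic extends. This proves (iii).

A radial traveller has Lorentz factor $\gamma=E/N$ relative to the static frame. As in \cite{MT}, boosting the curvature gives the tidal eigenvalues $K_1$ and $\gamma^2K_2-(\gamma^2-1)K_3$. Taking two different energies above $\sup N$ gives the last assertion of (iv).
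\end{proof}

A horizon at an end of $I$, reached by light in finite affine time, is detected by the failure of \eqref{complete}. Theorem \ref{read} thus decides each geometric requirement for traversability from the five invariants. Theorem \ref{main} shows that no other spacetime satisfying its hypotheses can give a different local answer.

\section{Morris and Thorne Wormholes}

An MT wormhole is a metric \eqref{metric} with two asymptotically flat ends. Only the following conditions are needed, as $l\to\pm\infty$:
\[
N\to N_\pm>0,\qquad r'\to\pm1,\qquad rN'\to0 .
\]

\begin{corollary}
Every analytic MT wormhole with a nondegenerate throat and nonconstant redshift function satisfies the conditions on $g$ in Theorem \ref{main}(b). It is therefore the only simply connected, geodesically complete analytic spacetime that can have its algebraic invariants and be rotational at a point of the throat.
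\end{corollary}

\begin{proof}
If $K_1\equiv K_2$, then $(N'/r)'=0$. Thus $rN'=cr^2$ for a constant $c$. Asymptotic flatness forces $c=0$, so $N$ is constant. If $K_1\equiv K_3$, then $rN'-Nr'$ is constant. This is impossible, because its limits at the two ends are $-N_+$ and $N_-$.
\end{proof}

On each side of the throat the shape function $b=r(1-r'^2)$ is recovered as $b=r^3K_4$, with $r$ given by \eqref{rec}.

The example plotted in \cite{source} has $\Phi=0$, and its chosen parameters give $b\equiv2$. Hence
\[
K_1=K_2=0,\qquad K_3=-r^{-3},\qquad K_4=2r^{-3}.
\]
It is causally complete and has bounded tidal forces by Theorem \ref{read}. By Theorem \ref{main}(a), its five invariants exclude every other analytic spherical geometry, static or evolving.

Constant redshift is a real exception to part (b). Appendix B.2 constructs a nonspherical analytic metric having the invariants of the Ellis wormhole near its throat. Analyticity cannot simply be omitted either. Appendix B.3 gives a smooth traversable MT wormhole with the same algebraic invariants as a spacetime containing horizons.

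\section{Thin-Shell Schwarzschild Wormhole}

This spacetime is formed by joining two copies of the region $r\ge a$ of the Schwarzschild metric \cite{Visser}. Away from the shell,
\[
K_1=K_4=\frac{2M}{r^3},\qquad K_2=K_3=-\frac{M}{r^3}.
\]
Every algebraic invariant is thus a function of $M/r^3$. The substitution
\[
(M,a,r)\longmapsto(\mu^3M,\mu a,\mu r)
\]
preserves all of them but multiplies $2M/a$ by $\mu^2$. A static shell is timelike only when $a>2M$. The plots away from the shell therefore cannot distinguish a horizon-free wormhole from a Schwarzschild region that contains a horizon.

The missing datum is the integration constant $r_0$ in \eqref{rec}, which a smooth throat supplies through $y=0$. For a shell it is supplied by the jump in the angular extrinsic curvature. This jump has magnitude $k=2a^{-1}\sqrt{1-2M/a}=2\sqrt y$, so
\[
a^{-2}=K_4\big|_{\rm shell}+k^2/4 .
\]
With this one additional number, \eqref{rec} recovers each side.

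\section{The Exponential Metric}

In isotropic coordinates the exponential metric \cite{Boon} is
\[
g=-e^{-2M/z}dt^2+e^{2M/z}(dz^2+z^2d\Omega^2),\qquad z>0,\quad M>0 .
\]
Writing $G=Mz^{-4}e^{-2M/z}$, its eigenvalues are
\[
K_1=2(z-M)G,\quad K_2=-(z-M)G,\quad K_3=-zG,\quad K_4=(2z-M)G .
\]
They are bounded, and so is every algebraic invariant. Since
\[
\frac{dK_4}{dz}=-\frac{2(3z-M)(z-M)}{z^2}\,G,
\]
Theorem \ref{read} places the throat at $z=M$ and gives
\[
d\ln r=\frac{z-M}{z^2}\,dz,\qquad y=\frac{(z-M)^2}{z^4}e^{-2M/z},\qquad \Phi=1-\frac Mz .
\]
The integrand of \eqref{complete} is a constant multiple of $dz$, so the test fails at $z=0$. Moreover, $qe^{-2\Phi}$ is a constant multiple of $z^{-4}$, so the transverse tidal forces diverge there. The throat can be crossed, but the far side is singular. This agrees with Mart\'inez and Nozawa \cite{MN}.

Theorem \ref{main} gives a stronger conclusion: these bounded invariants \emph{force} incompleteness.

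\begin{corollary}
Every connected analytic spacetime whose algebraic invariants agree with those of the exponential metric, and which is rotational at a point of the throat, is null geodesically incomplete.
\end{corollary}

\begin{proof}
Here $K_1\not\equiv K_2$ and $K_1\not\equiv K_3$, so the local isometry $F$ exists. If the spacetime were null complete, $F$ would map some complete null geodesic of its universal cover to a radial null geodesic of the exponential metric. No such radial geodesic is complete.
\end{proof}

\section{Conclusion}

The algebraic invariants of an analytic static wormhole determine its metric, under the hypotheses of Theorem \ref{main}, even though they contain no information about gradients. In the asymptotically flat case with nonconstant redshift, both staticity and spherical symmetry are consequences of the invariants. Traversability is decided by the integrals \eqref{rec} and \eqref{complete}, together with the quantities $K_1$, $K_3$ and $qe^{-2\Phi}$. Finiteness of the plotted invariants alone does not decide it.

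Three questions are not settled here. The first is whether $r_3$ can be omitted in Theorem \ref{main}(a). The second is whether completeness restores uniqueness among nonspherical spacetimes when the redshift is constant, since the example in Appendix B.2 is local. The third is whether a similar theorem holds when the reference wormhole itself rotates or evolves.

\appendix
\section{Proof of Theorem \ref{main}}

Sections A.1--A.4 take place in a small connected neighbourhood $U$ of $p$. Put $\Gamma=\{s=0\}\cap U$. The quantities $K_i,\rho,N,r$ denote the functions of the reference wormhole evaluated at $s$. By \eqref{throat}, $K_2,K_3,K_4$ may be assumed distinct throughout $U$. Indices $A,B,C$ range over $\{2,3\}$, and $a$ ranges over $\{0,1\}$.

\subsection{The curvature tensor}

The first step is to find an analytic orthonormal frame in which $\tilde g$ has the diagonal curvature \eqref{K}, with $e_2,e_3$ spacelike. It is not yet known which of $e_0,e_1$ is timelike.

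In case (a), write $\tilde g=h+\tilde r^2d\Omega^2$. Its curvature consists of the Gauss curvature $\tilde K_1$ of $h$, the sectional curvature $\tilde K_4$ of the planes tangent to the spheres, and the endomorphism $-\tilde r^{-1}\operatorname{Hess}\tilde r$ of the base. Call the possibly complex eigenvalues of this endomorphism $\tilde K_2,\tilde K_3$. Equations \eqref{CMeq}--\eqref{inv} hold for these quantities.

Since $q\ne0$ on $U$, equation \eqref{char} gives $\tilde\sigma=\sigma$, and then $\tilde q^2=q^2>0$. The endomorphism thus has distinct real eigenvalues and orthogonal non-null eigenvectors. Label them so that $\tilde q=q$. Then $\tilde K_i=K_i$ by \eqref{inv}.

In case (b), the traces of powers of $T$ are algebraic invariants. Hence $T[\tilde g]$ has the eigenvalues $\lambda_0,\lambda_1,\lambda_2,\lambda_2$. Let $\Pi_0,\Pi_1,\Pi$ be the projectors onto its three generalized eigenspaces. They are mutually orthogonal. Each is a polynomial in $T$ whose coefficients depend only on $s$, and the same polynomials give the projectors for $g$.

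The range of $\Pi$ is spacelike on $U$. Thus one of the other projectors, $\Pi_\tau$, has a timelike range, and
\[
\hat g(X,Y)=\tilde g\big(X,(1-2\Pi_\tau)Y\big)
\]
is positive definite. Use the projectors to form the curvature tensor that is diagonal with eigenvalues \eqref{K}, and let $Z$ be its difference from the Riemann tensor of $\tilde g$. The norm $|Z|^2_{\hat g}$ is a polynomial in algebraic invariants, with coefficients depending only on $s$. The same polynomial vanishes for $g$, because the corresponding tensor $Z$ is zero. Hence $|Z|^2_{\hat g}=0$, and so $Z=0$.

\subsection{The Bianchi and Ricci identities}

To treat both causal assignments together, multiply the timelike frame vector by $\sqrt{-1}$. Then $\tilde g=\sum_i(\theta^i)^2$. With $\omega_{ij}(X)=\tilde g(\nabla_Xe_j,e_i)$, the structure equations are
\[
d\theta^i=-\omega_{ij}\wedge\theta^j,\qquad
\Omega_{ij}=d\omega_{ij}+\omega_{ik}\wedge\omega_{kj}=K_{ij}\,\theta^i\wedge\theta^j ,
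\]
with no sum in the last expression. For distinct $i,j,k,m$, the second Bianchi identity has the components (no sums)
\begin{align}
e_k(K_{ij})&=(K_{kj}-K_{ij})\,\omega_{ik}(e_i)+(K_{ik}-K_{ij})\,\omega_{jk}(e_j),\label{b1}\\
(K_{kj}-K_{ij})\,\omega_{ik}(e_m)&=(K_{mj}-K_{ij})\,\omega_{im}(e_k).\label{b2}
\end{align}
For $A\ne B$, equation \eqref{b2} with $(i,j,k,m)=(A,0,1,B)$ and $(A,1,0,B)$ gives
\[
(K_1-K_2)\,\omega_{A1}(e_B)=0,\qquad (K_1-K_3)\,\omega_{A0}(e_B)=0 .
\]
In case (b) both prefactors are nonzero on a dense set. The equations also hold after every constant rotation of $e_2,e_3$. Therefore
\begin{equation}\label{umb}
\omega_{Aa}(e_B)=u_a\delta_{AB}
\end{equation}
for some functions $u_0,u_1$. In case (a), \eqref{umb} follows from the warped product form. In both cases the distribution $D=\operatorname{span}(e_2,e_3)$ is integrable.

Write $s_i=e_i(s)$. Equation \eqref{b2} for $(0,B,1,A)$ and $(1,B,0,A)$, and equation \eqref{b1} for $e_A(K_{0B})$ and $e_A(K_{1B})$, now give
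\begin{equation}\label{conn}
\begin{aligned}
\omega_{01}&=c_0\theta^0+c_1\theta^1+W_A\theta^A,\\
\omega_{0A}&=P_A\theta^0+\alpha W_A\theta^1-u_0\theta^A,\\
\omega_{1A}&=\beta W_A\theta^0+Q_A\theta^1-u_1\theta^A .
\end{aligned}
\end{equation}
The first line defines $c_0,c_1,W_A$. The other coefficients are $P_A=f_2s_A$, $Q_A=f_3s_A$ and
\[
\alpha=\frac{K_3-K_2}{K_4-K_2},\quad \beta=\frac{K_3-K_2}{K_4-K_3},\quad f_2=\frac{K_2'}{K_4-K_2},\quad f_3=\frac{K_3'}{K_4-K_3}.
\]
The functions $\alpha,\beta$ are nonzero and satisfy $(1-\alpha)\beta=\alpha$ and $(1+\beta)\alpha=\beta$.

Put $\nu=\alpha/\beta=(K_4-K_3)/(K_4-K_2)$. Applying \eqref{b1} to $e_a(K_{23})$, $e_1(K_{0A})$ and $e_0(K_{1A})$, and using \eqref{B}, yields
\begin{gather}
u_0=\nu\rho s_0,\qquad u_1=\rho s_1,\label{u}\\
K_2's_1=(K_3-K_2)c_0+(K_1-K_2)u_1,\qquad K_3's_0=(K_3-K_2)c_1+(K_1-K_3)u_0 .\label{c}
\end{gather}
In particular, $u_0=u_1=0$ on $\Gamma$.

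The first structure equations become
\begin{equation}\label{dth}
\begin{aligned}
d\theta^0&=-c_0\,\theta^0\wedge\theta^1-P_A\,\theta^0\wedge\theta^A+(1-\alpha)W_A\,\theta^1\wedge\theta^A,\\
d\theta^1&=-c_1\,\theta^0\wedge\theta^1-(1+\beta)W_A\,\theta^0\wedge\theta^A-Q_A\,\theta^1\wedge\theta^A,\\
d\theta^A+\omega_{AB}\wedge\theta^B&=(u_0\theta^0+u_1\theta^1)\wedge\theta^A+(\beta-\alpha)W_A\,\theta^0\wedge\theta^1 .
\end{aligned}
\end{equation}
Write $\nabla_BV_A=e_BV_A+\omega_{AC}(e_B)V_C$. The $\theta^a\wedge\theta^B$ components of $\Omega_{0A}$ and $\Omega_{1A}$ are
\begin{align}
\nabla_BP_A+P_AP_B+2\beta W_AW_B&=-(K_2+e_0u_0+u_0^2+c_0u_1)\delta_{AB},\label{R1}\\
\nabla_BQ_A+Q_AQ_B-2\alpha W_AW_B&=-(K_3+e_1u_1+u_1^2-c_1u_0)\delta_{AB},\label{R2}\\
\nabla_B(\alpha W_A)+\alpha W_AQ_B+[Q_A-(1-\alpha)P_A]W_B&=-(e_1u_0+u_0u_1+c_1u_1)\delta_{AB},\label{R3}\\
\nabla_B(\beta W_A)+\beta W_AP_B+[(1+\beta)Q_A-P_A]W_B&=-(e_0u_1+u_0u_1-c_0u_0)\delta_{AB}.\label{R4}
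\end{align}
Their $\theta^2\wedge\theta^3$ components are
\begin{equation}\label{R5}
e_Au_0=-u_1W_A,\qquad e_Au_1=u_0W_A .
\end{equation}

\subsection{Twist and angular dependence vanish}

This section proves that
\begin{equation}\label{zero}
W_A=0,\qquad s_A=0\qquad\text{on }U .
\end{equation}
In case (a), $W_A=0$ by the warped product form. Also $K_4(s)$ is constant on the spheres and $K_4'\not\equiv0$, so $s_A=0$. Assume now that (b) holds.

Multiply \eqref{R3} by $\beta$ and subtract $\alpha$ times \eqref{R4}. The terms containing $W_B$ and the derivatives of $W$ cancel. The left side becomes
\[
\alpha\beta\,W_A\big(e_B\ln\nu+Q_B-P_B\big)
=\alpha\beta\,K_4'\left(\frac1{K_4-K_3}-\frac1{K_4-K_2}\right)W_As_B .
\]
The right side is a multiple of $\delta_{AB}$. A $2\times2$ matrix of rank at most one is a multiple of the identity only if it is zero. The scalar factor is nonzero on a dense set, so $W_As_B=0$.

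By analyticity, either $W_A\equiv0$ or $s_A\equiv0$. In the second case $P_A=0$, and the same rank argument applied to \eqref{R1} gives $W_A\equiv0$. Thus $W_A=0$ in either case. By \eqref{R5}, $u_0$ and $u_1$ are constant along the leaves of $D$.

Suppose that $s_1\ne0$ at some point of $\Gamma$. Put $L=\ln r(s)$ and $V_A=e_AL=\rho s_A$, so that $e_1L=u_1$. From \eqref{conn},
\[
[e_1,e_A]=Q_Ae_1+\big(\omega_{BA}(e_1)-u_1\delta_{AB}\big)e_B .
\]
Apply this commutator to $L$. Since $e_Au_1=0$ and $Q_Au_1=f_3s_1V_A$,
\[
e_1V_A=f_3s_1V_A+\big(\omega_{BA}(e_1)-u_1\delta_{AB}\big)V_B .
\]
This is a regular homogeneous linear system along curves transverse to $\Gamma$. (If $e_1$ is imaginary, use the corresponding real vector field.) The initial values vanish because $\rho(0)=0$. Hence $V_A=0$ on an open set, and $s_A\equiv0$ by analyticity.

If $s_0\ne0$ at some point of $\Gamma$, the same argument applies with $e_0$, $f_2$, $u_0$ and $L=\int\nu\rho\,ds$.

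It remains to exclude the possibility that $s_0=s_1=0$ everywhere on $\Gamma$. Since $ds\ne0$, the leaves of $D$ would then be transverse to $\Gamma$. The functions $u_a$ vanish on $\Gamma$ and are constant on the leaves, so they would vanish near $p$. Contract \eqref{R1} and \eqref{R2} twice with a unit vector $X\in D$ satisfying $X(s)=0$. With $H=X^AX^B\nabla_Bs_A$, the result is
\[
f_2H=-K_2,\qquad f_3H=-K_3 .
\]
Therefore $K_3f_2=K_2f_3$ for all $s$ near zero, that is,
\[
K_2'=\frac{(K_4-K_2)K_3'}{(K_4-K_3)K_3}\,K_2 .
\]
The coefficient is regular at $s=0$, and $K_2(0)=0$. Hence $K_2\equiv0$. By \eqref{K}, $N$ is constant, so $K_1\equiv K_2$. This contradicts (b) and proves \eqref{zero}.

\subsection{Staticity and the local metric}

Now $P_A=Q_A=W_A=0$. Evaluate \eqref{R1} and \eqref{R2} on $\Gamma$, using \eqref{throat} and \eqref{u}:
\[
\nu\rho'(0)\,s_0^2=0,\qquad \rho'(0)\,s_1^2=\rho'(0).
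\]
Thus $s_0=0$ and $s_1^2=1$ on $\Gamma$. Since $s$ is real, $e_1$ is a real vector, hence spacelike. Choose its sign so that $s_1=1$ on $\Gamma$.

Substitute $c_1$ from \eqref{c} into \eqref{R3}, and use $s_0u_1=s_1u_0/\nu$. This gives
\[
e_1u_0=-\left[u_1+\frac{K_3's_1/\nu-(K_1-K_3)u_1}{K_3-K_2}\right]u_0 .
\]
The coefficient is regular and $u_0=0$ on $\Gamma$. Hence $u_0\equiv0$. Equations \eqref{u} and \eqref{c} then give $s_0\equiv0$ and $c_1\equiv0$.

Equation \eqref{R2} reduces to $e_1u_1=-K_3-u_1^2$. Parametrize the integral curves of $e_1$ by $s$. Since $u_1=\rho s_1$,
\[
\frac{d(u_1^2)}{ds}=-2\rho\,(K_3+u_1^2),\qquad u_1^2\big|_{s=0}=0 .
\]
By \eqref{B}, $\rho^2$ solves the same initial value problem. Therefore $s_1\equiv1$, $u_1=\rho$ and $\theta^1=ds$. Comparing \eqref{c} with \eqref{B} gives $c_0=\Phi'$.

The first equation of \eqref{dth} now says that $\theta^0/N$ is closed. This form is imaginary, so $\theta^0=\sqrt{-1}\,N\,dt$ for a real function $t$. Put $\eta^A=\theta^A/r$. The last equation of \eqref{dth} and the equation for $\Omega_{23}$ give
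\[
d\eta^A=-\omega_{AB}\wedge\eta^B,\qquad d\omega_{23}=(K_4+\rho^2)\,\theta^2\wedge\theta^3=\eta^2\wedge\eta^3 .
\]
These are the structure equations of the unit sphere. Thus $(\eta^2)^2+(\eta^3)^2$ is locally the pull-back of $d\Omega^2$, and near $p$
\[
\tilde g=-N(s)^2dt^2+ds^2+r(s)^2d\Omega^2 .
\]

\subsection{Global extension}

Pass to the universal cover. On a connected, simply connected analytic pseudo-Riemannian manifold, every Killing field on a connected open set extends to a global analytic Killing field \cite{Nom,Amores}. Extend the static field $\xi$ and the three standard rotation fields $Y_i$ found near $p$.

The analytic one-form $-\xi^\flat/N(s)^2$ is closed near $p$, hence everywhere. It therefore extends $t$ to a global function. For cyclic $(i,j,k)$ define
\[
n_i=\frac{\operatorname{vol}(\xi,\nabla s,Y_j,Y_k)}{N(s)\,r(s)^2}.
\]
With the appropriate orientation, these are the Cartesian coordinates of the unit sphere near $p$. The analytic identities
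\[
\sum_i n_i^2=1,\qquad \tilde g=-N(s)^2dt^2+ds^2+r(s)^2\sum_i dn_i^2
\]
hold near $p$, hence everywhere. Thus $F=(t,s,n)$ is the required local isometry.

A local isometry from a geodesically complete manifold to a connected one is a covering map \cite[Ch.~7]{ONeill}. Since $\mathcal M$ is simply connected, the last assertion follows.\qed

\section{Limits of the Method}

\subsection{The rotational condition}

The double Wick rotation of \eqref{metric} is the Lorentzian metric
\[
N^2d\chi^2+dl^2+r^2(-d\tau^2+\cosh^2\!\tau\,d\varphi^2).
\]
Its last factor has Gauss curvature $1$, so it has the eigenvalues \eqref{K} and the same algebraic invariants as $g$. Its $\lambda_2$-eigenspace is timelike. The conclusion of Theorem \ref{main} therefore fails for it.

\subsection{Constant redshift}

The Ellis wormhole \cite{Ellis} has $N=1$ and $r^2=l^2+a^2$. Its eigenvalues are
\[
K_1=K_2=0,\qquad K_4=-K_3=a^2/(l^2+a^2)^2.
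\]
Suppose a Riemannian three-metric $\gamma$ satisfies
\begin{equation}\label{ES}
\operatorname{Ric}(\gamma)=-2\,d\phi\otimes d\phi,\qquad \Delta\phi=0 .
\end{equation}
Then $-dt^2+\gamma$ has diagonal curvature with $K_1=K_2=0$ and $K_4=-K_3=|\nabla\phi|^2$.

Fix $0<\epsilon<1/a$. In Gaussian coordinates $(x,y,z)$, prescribe on $z=0$ the induced metric, second fundamental form and scalar data
\[
h=e^{2w(x)}(dx^2+dy^2),\qquad k=\epsilon(dx^2-dy^2),\qquad \phi=0,\qquad \phi_z=1/a .
\]
Here $w$ solves $-e^{-2w}w''=a^{-2}-\epsilon^2e^{-4w}$ with $w(0)=w'(0)=0$. This equation is the Gauss constraint. The Codazzi constraint holds because $k$ is trace-free and divergence-free. The Cauchy--Kovalevskaya theorem, with the usual propagation of the constraints by the contracted Bianchi identity, gives an analytic solution of \eqref{ES} near the origin.

The mean curvature $H$ of the $z$-levels satisfies, on $z=0$,
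\[
H=0,\qquad H_z=-|k|^2-\operatorname{Ric}(\partial_z,\partial_z)=2a^{-2}-2\epsilon^2e^{-4w}.
\]
The last expression is positive near the origin. From $\Delta\phi=0$ it follows that $\phi_{zz}=0$ and $\phi_{zzz}=-H_z/a$ on $z=0$. Hence
\[
\frac1{a|\nabla\phi|}-1=z^2\mathcal G,
\]
where $\mathcal G$ is analytic and equals $H_z/2>0$ on $z=0$. The function $s=az\sqrt{\mathcal G}$ has nonzero differential and satisfies $|\nabla\phi|^2=a^2/(s^2+a^2)^2$.

All algebraic invariants thus agree with those of the Ellis wormhole, and the metric is rotational. However, the hypersurface where $K_4$ is maximal has second fundamental form $k\ne0$. In the Ellis wormhole that hypersurface is totally geodesic. The two metrics are not locally isometric there.

\subsection{Smooth metrics}

Consider
\[
g=-\mathcal A(x)\,dv^2+2\,dv\,dx+r(x)^2d\Omega^2,\qquad x\in\mathbb R .
\]
Choose a smooth $r>0$ that is constant on $[-1,2]$, has a nondegenerate local minimum at $x=-2$, and equals $|x|$ for large $|x|$. Choose a smooth function $h$ supported in $(0,1)$ with $\min h=-1$, and put $\mathcal A=1+\frac12h$. Then $g$ is a smooth traversable MT wormhole with flat ends and nonconstant redshift.

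Let $\chi$ be an increasing diffeomorphism of $\mathbb R$ such that
\[
\chi(x)=x\ \ (x\le-1),\qquad \chi(x)=x/2\ \ (0\le x\le2),\qquad \chi(x)=x-1\ \ (x\ge3).
\]
Define $\tilde g$ by $\tilde r=r\circ\chi$ and $\tilde{\mathcal A}=1+2\,h\circ\chi$.

On $[-1,3]$ the metric $\tilde g$ is a product with a sphere of constant radius, and $\tilde{\mathcal A}''=\mathcal A''\circ\chi$. Both metrics have eigenvalues $(-\mathcal A''/2,0,0,r^{-2})$ at corresponding points there. Outside this interval $\chi$ is a translation and induces an isometry. Thus all algebraic invariants agree.

However, $\tilde{\mathcal A}$ is negative on an interval, so $\tilde g$ has Killing horizons. Take $-\partial_x$ to be future directed. A future-directed causal curve then has either $\dot v>0$ and $\dot x\le\tilde{\mathcal A}\dot v/2$, or $\dot v=0$ and $\dot x<0$. It must have $\dot x<0$ wherever $\tilde{\mathcal A}<0$. No signal can pass from the left end to the right end, so $\tilde g$ is not traversable in both directions.

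\end{document}
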